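# A short proof of the McDonald–Puleo theorem on list edge-colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDonald and Puleo proved that the list chromatic index equals the chromatic index for every simple graph in which any two odd cycles share at most one edge. We give a short proof that uses only Galvin's bipartite argument, Hall's theorem and greedy colouring. We also recover their description of these graphs and their theorem on kernel-perfect orientations.

## 1. Introduction

Graphs are finite and simple. We write $\Delta(G)$, $\chi'(G)$ and $\chi'_\ell(G)$ for the maximum degree, chromatic index and list chromatic index of $G$. Let $\mathcal G^*$ be the class of graphs in which any two distinct odd cycles share at most one edge. This class is closed under taking subgraphs. We give a new proof of the following theorem.

**Theorem 1** (McDonald and Puleo [10]). *If $G\in\mathcal G^*$, then $\chi'_\ell(G)=\chi'(G)$.*

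We also reprove its two companion theorems. A *book* consists of an edge $xy$, the *spine*, and one or more internally disjoint $x$–$y$ paths of even length, the *pages*. An odd cycle is a book with one page, and any of its edges can serve as the spine.

**Theorem 2** ([10]). *A graph lies in $\mathcal G^*$ if and only if each of its blocks is bipartite, a $K_4$, or a book.*

As in [10], an *orientation* replaces each edge by one or both of its arcs. A *kernel* of a digraph is an independent set $K$ such that every vertex outside $K$ has an out-neighbour in $K$. A digraph is *kernel-perfect* if every induced subdigraph has a kernel.

**Theorem 3** ([10]). *If $G\in\mathcal G^*$ and $k\ge\max\{4,\Delta(G)\}$, then the line graph of $G$ has a kernel-perfect orientation with all outdegrees less than $k$.*

### Previous work

Galvin [4] proved $\chi'_\ell=\chi'$ for bipartite multigraphs. Peterson and Woodall [12] extended this to multigraphs with no odd cycle longer than a triangle. Their theorem was reproved by Gordeev [5], and was recently generalised to vertex colouring of claw-free perfect graphs by Mishra, Narayanan and Shankar [11]. These results do not allow longer odd cycles.

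The equality is also known for bipartite graphs plus one edge (Plantholt and Tipnis [13], with a simpler proof by McDonald [9]) and for series-parallel graphs (Juvan, Mohar and Thomas [7]). Both classes contain the books, but neither contains $\mathcal G^*$.

The only earlier proof of Theorem 1 that I know is the one in [10]. It has three parts.

* Theorem 2 is deduced from the Hsu–Ikura–Nemhauser–Maffray structure theorem [6, 8] and seven auxiliary statements about a longest odd cycle.
* The line graph of each block is oriented, using Maffray's theorem on kernels in perfect line graphs [8]. Books require three lemmas. Two treat books of triangles. The third is an induction on the number of pages, with three cases and an exceptional configuration.
* Maximum degree 3 requires a second induction on blocks, a separate analysis of $K_4$ minus an edge, and the result of [1] for $K_4$.

### What is new

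The theorems are those of [10]. The contribution is the proof, which has three new steps.

1. **Add one ear to a maximal book.** This proves Theorem 2 directly, without any earlier structure theorem.
2. **Colour a whole odd cycle first.** In a book with $k\ge4$ colours, what remains is Galvin's bipartite problem with $k-2$ colours. This one observation replaces the three lemmas on books.
3. **Place a single colour.** For $k=3$, one well-chosen colour settles all books with two pages, whatever the page lengths.

There is one induction, valid for all $k\ge3$. Nothing from [1, 6, 8, 10, 12] is assumed.

Several ideas are retained from earlier work. Colouring block by block, with shorter lists at a root vertex, is due to Peterson and Woodall [12]. Lemma 4 is Galvin's argument, in the rooted form also used in [5, 10]. Observation (E) below appears in [10] for a longest odd cycle, and the stacking construction of Section 4 is also used there. The colouring of $K_4$ is the classical argument of Erdős, Rubin and Taylor [2] for its line graph $K_{2,2,2}$.

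Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is needed only for Theorem 3.

## 2. The blocks

An *ear* of a subgraph $H$ of $G$ is a path in $G$ that has two distinct ends in $H$, but no inner vertex and no edge in $H$. If $G$ is 2-connected, then every proper subgraph $H$ with at least two vertices has an ear. Indeed, if $H$ is spanning, take a missing edge. Otherwise, any component of $G-V(H)$ has two neighbours in $H$, and we join them through that component.

In a graph of $\mathcal G^*$ the following holds.

> **(E)** Every ear $Q$ of an odd cycle $C$ has even length, and its ends are consecutive on $C$.

To see this, note that the ends of $Q$ split $C$ into two paths of opposite parity. One of them forms an odd cycle with $Q$. That path lies in two distinct odd cycles, so it is a single edge, and hence $Q$ is even.

**Proof of Theorem 2.** Every cycle lies in one block. The odd cycles of $K_4$ are triangles, and each odd cycle of a book consists of the spine and one page. This proves the "if" direction. For the converse, it suffices to show that a 2-connected non-bipartite graph $G\in\mathcal G^*$ is a $K_4$ or a book.

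Suppose that $G$ contains a $K_4$, with vertices $a,b,c,d$. If this $K_4$ had an ear $Q$, say from $a$ to $b$, then $Q$ would be an ear of the triangle $abc$, and $Q+bd$ would be an ear of the triangle $acd$. They cannot both be even. Hence $G=K_4$.

Now suppose that $G$ contains no $K_4$. Since $G$ has an odd cycle, it contains a maximal book $H$, with spine $xy$, say. If $H\ne G$, then $H$ has an ear $Q$, with ends $u$ and $w$. If $H$ is a cycle, or if $\{u,w\}=\{x,y\}$, then (E) shows that $H\cup Q$ is a larger book with spine $uw$. So $H$ has at least two pages, and we may assume that $u$ is an inner vertex of a page $P$.

If $w$ lies on $P$, then (E), applied to $P+xy$, shows that $Q$ is even and $uw$ is an edge of $P$. Replacing this edge by $Q$ turns $P$ into an odd path. This path is an ear of $P'+xy$ for any other page $P'$, contrary to (E).

So $w$ is an inner vertex of another page $P'$. The paths $xPuQw$ and $yPuQw$ are both ears of $P'+xy$, so (E) gives $P'=xwy$. By symmetry, $P=xuy$. Since the ear $xuQw$ is even, the cycle $xuQwx$ is odd. The path $uyw$ is an ear of this cycle, so $u$ and $w$ are adjacent. Thus $x,y,u,w$ span a $K_4$, a contradiction. ∎

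## 3. Colouring

To *colour* a graph means to colour its edges properly from their lists. When an edge receives a colour, we delete that colour from the lists of the adjacent uncoloured edges.

Let $v$ be a vertex of a graph $H$. We say that $H$ has *$(k,v)$-lists* if every edge at $v$ has at least $d_H(v)$ colours in its list and every other edge has at least $k$. If $k\ge\Delta(H)$, then lists of size at least $k$ are $(k,v)$-lists for every $v$.

We first recall Galvin's argument. It rests on three classical facts.

* **Kőnig's theorem.** Every bipartite graph $H$ has $\chi'(H)=\Delta(H)$.
* **The stable matching theorem** [3]. If every vertex of a bipartite graph ranks its edges linearly, then there is a matching $M$ such that every edge outside $M$ is outranked, at one of its ends, by an edge of $M$.
* **The kernel lemma** (Bondy, Boppana and Siegel; see [4]). If the line graph of $H$ has a kernel-perfect orientation in which the outdegree of each edge of $H$ is less than the size of its list, then $H$ can be coloured.

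**Lemma 4.** *A bipartite graph $H$ with $\Delta(H)\le k$ can be coloured from any $(k,v)$-lists.*

*Proof.* Let $X,Y$ be the sides of $H$, with $v\in X$. Take a proper edge-colouring $\varphi:E(H)\to\{1,\dots,k\}$, and permute its values so that the edges at $v$ receive $1,\dots,d_H(v)$. Let vertices of $X$ prefer edges with larger $\varphi$, and let vertices of $Y$ prefer edges with smaller $\varphi$. For adjacent edges $e$ and $g$, draw the arc $e\to g$ if their common end prefers $g$.

A stable matching of any set of edges is a kernel of that set, so this orientation is kernel-perfect. An edge $e$ with $\varphi(e)=i$ has outdegree at most $(k-i)+(i-1)=k-1$. If $e$ is at $v$, its outdegree is at most $(d_H(v)-i)+(i-1)=d_H(v)-1$. Apply the kernel lemma. ∎

**Proposition 5.** *Let $G\in\mathcal G^*$, let $v\in V(G)$, and let $k\ge\max\{3,\Delta(G)\}$. Then $G$ can be coloured from any $(k,v)$-lists.*

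*Proof.* We use induction on $|V(G)|$. We may assume that $G$ is connected and, by Lemma 4, not bipartite. A book with $r$ pages has maximum degree $r+1$, so by Theorem 2 one of the following cases applies.

**Case 1: $G$ has a cutvertex $z$.** Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are smaller graphs that share only $z$, and $v\in V(G_1)$. Colour $G_1$ by induction. Each edge of $G_2$ at $z$ started with at least $d_G(z)$ colours, whether or not $z=v$, and loses at most $d_{G_1}(z)$. The other edges of $G_2$ lose nothing. So $G_2$ now has $(k,z)$-lists, and we colour it by induction.

**Case 2: $G$ is a book, and either $k\ge4$ or there is only one page.** Let $C$ be a cycle through $v$ formed by the spine $xy$ and one page. Colour $C$ greedily, starting with its two edges at $v$. This is possible because those two edges have at least two colours each, and the other edges of $C$ have at least three.

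If there are other pages, their union $H$ is bipartite, and
$$\Delta(H)\le\max\{2,k-2\}=k-2.$$
Each edge of $H$ has at most one end on $C$, so it loses at most two colours. If $v\in\{x,y\}$, then $d_H(v)=d_G(v)-2$, so $H$ has $(k-2,v)$-lists. Otherwise $v\notin V(H)$, and every edge of $H$ keeps at least $k-2$ colours. Either way, Lemma 4 colours $H$.

**Case 3: $G$ is a book with two pages, and $k=3$.** Then $G$ is an even cycle $Z$ with a chord $s$. Every list has at least three colours, except that two consecutive edges $e,e'$ of $Z$ may have only two. (If $d_G(v)=3$, choose $e,e'$ to be any consecutive edges of $Z$.) Shrink the list of $e'$ to exactly two colours. Choose a colour $c$ that is in the list of $s$ but not in that of $e'$.

* If $c$ is missing from the list of $e$, give $c$ to $s$. Every edge of $Z$ keeps at least two colours, so Lemma 4 colours $Z$.
* If $c$ is missing from the list of some $g\in E(Z)\setminus\{e,e'\}$, again give $c$ to $s$. Then $e$ keeps at least one colour, $g$ at least three, and every other edge at least two. Colour the path $Z-g$ greedily, working outwards from $e$, and then colour $g$.
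* Otherwise, $c$ is available on every edge of $Z$ except $e'$. Give $c$ to all edges of the perfect matching of $Z$ that contains $e$. The uncoloured edges form a matching plus one edge, which is a forest of maximum degree 2. Each of them keeps at least two colours, so Lemma 4 applies.

**Case 4: $G=K_4$.** Every list has at least three colours. If two disjoint edges have a common colour, give it to both, and colour the remaining 4-cycle by Lemma 4. Otherwise each colour lies in at most three lists, at most one from each perfect matching. Any $j$ lists then contain at least $3j/3=j$ colours in total. By Hall's theorem, the six edges can be given distinct colours from their lists. ∎

**Proof of Theorem 1.** We always have $\Delta(G)\le\chi'(G)\le\chi'_\ell(G)$. If $G$ is bipartite, Lemma 4 gives $\chi'_\ell(G)\le\Delta(G)$. Otherwise $G$ has an odd cycle, so $\chi'(G)\ge3$, and Proposition 5 gives
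$$\chi'_\ell(G)\le\max\{3,\Delta(G)\}\le\chi'(G).\qquad∎$$

## 4. Orientations

The operation "colour $E_1$ first, then $E_2$" has a standard counterpart for orientations, which we call *stacking*. Let $E_1$ and $E_2$ be disjoint sets of edges whose line graphs have kernel-perfect orientations. Direct every adjacency between the two sets from $E_2$ to $E_1$.

The result is kernel-perfect. Given $S\subseteq E_1\cup E_2$, take a kernel $K_1$ of $S\cap E_1$. Then take a kernel $K_2$ of the set of members of $S\cap E_2$ that have no neighbour in $K_1$. The union $K_1\cup K_2$ is a kernel of $S$.

Stacking leaves the outdegrees in $E_1$ unchanged. It raises the outdegree of each $e\in E_2$ by the number of edges of $E_1$ adjacent to $e$. This is exactly the quantity that we used in Cases 1 and 2 to bound the number of colours lost by $e$.

**Proof of Theorem 3.** We show that, for each vertex $v$, the line graph of $G$ has a kernel-perfect orientation in which the edges at $v$ have outdegree less than $d_G(v)$ and all other edges have outdegree less than $k$.

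Follow the induction of Proposition 5. For bipartite graphs, the proof of Lemma 4 constructs such an orientation. In Case 1, stack the orientations for $G_1$ and $G_2$, in that order. In Case 2, stack the edges of $C$ one at a time in the greedy order, followed by the orientation for $H$ from Lemma 4. The counts made in those two cases give the required outdegrees. Case 3 does not arise, since $k\ge4$.

It remains to treat $K_4$, with vertices $v,a,b,c$. Put
$$e_1=bv,\quad e_2=vc,\quad e_3=ca,\quad e_4=ab,\quad h=bc,$$
and take the arcs
$$e_1\to e_2\to e_3\to e_4\to e_1,\qquad h\to e_1,e_2,e_3,\qquad e_3,e_4\to h.$$
To check that this digraph is kernel-perfect, let $S$ be a set of its vertices. A directed 4-cycle is kernel-perfect, so $S\setminus\{h\}$ has a kernel $K$. If $h\notin S$, or if $K$ meets $\{e_1,e_2,e_3\}$, then $K$ is a kernel of $S$. Otherwise $K\subseteq\{e_4\}$, which forces $S\subseteq\{h,e_3,e_4\}$, and then $\{h\}$ is a kernel of $S$.

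Finally, stack with $E_1=\{va\}$ and $E_2=\{e_1,e_2,e_3,e_4,h\}$. The edges $va,e_1,e_2$ at $v$ have outdegrees $0,2,2$, and the other three edges have outdegree $3<k$. ∎

As noted in [10], Theorem 3 and the versions of the kernel lemma in [4, 14] imply that every $G\in\mathcal G^*$ with $\Delta=\Delta(G)\ge4$ is $\Delta$-edge-paintable and $(m\Delta:m)$-edge-choosable for all $m\ge1$.

## References

1. D. Cariolaro and K.-W. Lih, The edge-choosability of the tetrahedron, *Math. Gazette* 92 (2008), 543–546.
2. P. Erdős, A. L. Rubin and H. Taylor, Choosability in graphs, *Congr. Numer.* 26 (1980), 125–157.
3. D. Gale and L. S. Shapley, College admissions and the stability of marriage, *Amer. Math. Monthly* 69 (1962), 9–15.
4. F. Galvin, The list chromatic index of a bipartite multigraph, *J. Combin. Theory Ser. B* 63 (1995), 153–158.
5. A. Gordeev, Proof of the List Coloring Conjecture for line perfect multigraphs, arXiv:1904.06662.
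6. W.-L. Hsu, Y. Ikura and G. L. Nemhauser, A polynomial algorithm for maximum weighted vertex packings on graphs without long odd cycles, *Math. Programming* 20 (1981), 225–232.
7. M. Juvan, B. Mohar and R. Thomas, List edge-colorings of series-parallel graphs, *Electron. J. Combin.* 6 (1999), R42.
8. F. Maffray, Kernels in perfect line-graphs, *J. Combin. Theory Ser. B* 55 (1992), 1–8.
9. J. McDonald, On Galvin orientations of line graphs and list-edge-colouring, arXiv:1508.01820.
10. J. McDonald and G. J. Puleo, The list chromatic index of simple graphs whose odd cycles intersect in at most one edge, arXiv:1507.05933.
11. S. Mishra, N. Narayanan and U. Shankar, Claw-free perfect graphs are chromatic-choosable, arXiv:2611.01068.
12. D. Peterson and D. R. Woodall, Edge-choosability in line-perfect multigraphs, *Discrete Math.* 202 (1999), 191–199; erratum, 260 (2003), 323–326.
13. M. J. Plantholt and S. K. Tipnis, On the list chromatic index of nearly bipartite multigraphs, *Australas. J. Combin.* 19 (1999), 157 ff.
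14. U. Schauz, Mr. Paint and Mrs. Correct, *Electron. J. Combin.* 16 (2009), R77.
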